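\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\kbar}{\overline{k}}

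\begin{document}

\title[The resolvent degree of a connected group]{A short proof of Reichstein's bound on the resolvent degree of a connected group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein showed that a connected algebraic group over an arbitrary field has
resolvent degree at most $5$, and at most $1$ if it has no simple component of
type $E_8$. We give a short proof which treats all characteristics at once.
The types $G_2$, $F_4$, $E_6$ and $E_7$ are settled by a single dimension count.
For $E_8$ it is enough to find two Galois-fixed vectors in the reflection
representation of the Weyl group. No lifting to characteristic $0$ is needed,
and no generic stabilizer has to be determined.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's 13th Problem, in its algebraic form, concerns the least number of
variables needed to solve a polynomial equation by composing algebraic functions.
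This number, the resolvent degree, was formalized by Brauer~\cite{brauer} and by
Arnold and Shimura~\cite{as}; see~\cite{rs} for recent bounds. Farb and
Wolfson~\cite{fw} attached a resolvent degree to every finite group, and
Reichstein~\cite{reichstein} to every algebraic group $G$ over a field $k$.
The definition of $\rd_k(G)$ is recalled in Section~\ref{sect.prel}. Here an
algebraic group is a group scheme of finite type, which may fail to be affine or
smooth. Our aim is a simpler proof of the following result,
\cite[Theorem 1.1]{reichstein}.

\begin{thm}[Reichstein] \label{thm.main}
Let $k$ be a field and $G$ a connected algebraic $k$-group.

\smallskip
(a) We have $\rd_k(G) \leqslant 5$.

\smallskip
(b) If no simple component of $G$ is of type $E_8$, then $\rd_k(G) \leqslant 1$.
\end{thm}

The proof in~\cite{reichstein} handles simple groups over the complex numbers and
passes to other fields by two comparison theorems
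\cite[Theorems 1.2 and 1.3]{reichstein}. These rest on a study of towers of valued
fields, on lifting torsors to Witt vectors, and on a case of the
Grothendieck--Serre conjecture. For $E_6$ and $E_7$ that proof quotes either a
theorem of Tits~\cite{tits} or the reductions of structure to $F_4 \times \mu_3$
and $E_6 \rtimes \mu_4$ from~\cite{garibaldi}. For $E_8$ it uses the invariant
theory of the Weyl group and Springer's theory of regular elements to show that an
action on a certain fivefold is generically free.

None of these tools is used below. After passing to a suitable algebraic
extension, we only show that simple groups are \emph{isotropic}, and leave the
rest to induction on parabolic subgroups. There are two observations.

\smallskip
(1) For $G_2$, $F_4$, $E_6$ and $E_7$ the smallest representation is so small that
the stabilizer of any vector has dimension more than three times the rank.
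Whatever this stabilizer is, it has a unipotent radical or a simple factor defined
over the ground field, and either one gives isotropy.

\smallskip
(2) For $E_8$, every rational point of the twisted fivefold, generic or not, gives
a Galois-fixed vector in the $8$-dimensional reflection representation. Two such
vectors suffice, because the quotient by them is small enough for the same
argument to apply to all of its vectors. Generic freeness is never needed, and
this is what allows us to work in any characteristic.

\smallskip
Besides the basic theory of algebraic groups and Galois cohomology
\cite{borel, kmrt, serre}, we use three classical results, stated in full in
Section~\ref{sect.prel}: Chevalley's structure theorem, the Merkurjev--Suslin
theorem, and the Borel--Tits isotropy criterion over perfect fields. The first two
play the same role in~\cite{reichstein}. In particular, both proofs rely on
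Merkurjev--Suslin already for $G = \PGL_n$.

Section~\ref{sect.prel} fixes the terminology, and Section~\ref{sect.closed}
constructs the fields over which we work. Observations (1) and (2) are carried out
in Sections~\ref{sect.simple} and~\ref{sect.e8}, and Theorem~\ref{thm.main} is
deduced in Section~\ref{sect.proof}.

Several ideas are borrowed, although no result of~\cite{reichstein} is assumed.
Fields closed at level $d$ come from~\cite{as} and
\cite[Sections 6 and 8]{reichstein}, and the reduction to simple groups follows
\cite[Sections 11 and 16]{reichstein}. The fivefold cut out by invariants of
degrees $2$ and $8$, and the use of linear subspaces of the quadric to find points
on it, are from \cite[Sections 14 and 15]{reichstein}; see also~\cite{wolfson}.
The statement of Proposition~\ref{prop.isotropic} is in essence the theorem of
Tits mentioned above. I rely on~\cite{reichstein} for the content of~\cite{tits},
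and claim no priority over Tits for the dimension count. Related questions on
subgroups of exceptional groups are studied in~\cite{gg}.

\section{Preliminaries}
\label{sect.prel}

Fix a base field $k$. The following notions are those of
\cite[Sections 4, 7 and 10]{reichstein}.

\begin{defn} \label{def.rd}
(a) Let $F$ be a field containing $k$. A finite extension $L/F$ has
\emph{essential dimension} $\leqslant d$ if $L \simeq L_0 \otimes_{F_0} F$ for some
field $k \subset F_0 \subset F$ with $\trdeg_k(F_0) \leqslant d$ and some
$F_0$-algebra $L_0$. It has \emph{level} $\leqslant d$ if $L$ embeds over $F$ in
the top of a finite tower of extensions of essential dimension $\leqslant d$
starting at $F$.

\smallskip
(b) The \emph{resolvent degree} $\rd_k(G)$ is the least $d$ such that every (fppf)
$G$-torsor over every field $F \supset k$ has a point in some finite extension of
$F$ of level $\leqslant d$.
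\end{defn}

A semisimple group over a field $K$ is \emph{isotropic} if it contains $\bbG_m$
over $K$, or equivalently, if it has a proper parabolic $K$-subgroup. We shall
quote the following three results.

\smallskip
{\bf Chevalley's theorem}~\cite{conrad}. A smooth connected group $G$ over an
algebraically closed field has a smooth connected affine normal subgroup
$G_{\rm aff}$ such that $G/G_{\rm aff}$ is an abelian variety.

\smallskip
{\bf The Merkurjev--Suslin theorem}~\cite{ms}. If $n$ is invertible in a field
$K$, then $H^2(K, \mu_n^{\otimes 2})$ is generated by cup products of classes in
$H^1(K, \mu_n) = K^*/K^{*n}$.

\smallskip
{\bf The Borel--Tits criterion}~\cite[Section 8]{bt}. A semisimple group over a
perfect field $K$ is isotropic if it contains a non-trivial smooth connected
unipotent $K$-subgroup. (A textbook construction \cite[30.3]{humphreys} attaches to
such a subgroup a proper parabolic subgroup, which is canonical and hence
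Galois-stable.)

\smallskip
The \emph{simple components} of a group $G$ as in Chevalley's theorem are the
almost simple factors of $G_{\rm aff}/\Rad(G_{\rm aff})$. Those of an arbitrary
connected $k$-group $G$ are the simple components of the smooth connected
$\kbar$-group $(G_{\kbar})_{\rm red}$.

For a perfect field $K$ we write $\Gamma = \Gal(\Kbar/K)$ and
$H^1(K, G) = H^1(\Gamma, G(\Kbar))$. Homomorphisms, actions and cocycles of
$\Gamma$ are always continuous, with discrete targets. We call $K$ \emph{solvably
closed} if it is perfect and every homomorphism from $\Gamma$ to a finite solvable
group is trivial. Such a field has no extensions of degree $2$, $3$ or $4$, and
every polynomial $t^n - a$ splits over it. In particular, every quadratic form in
at least two variables over $K$ has a non-trivial zero.

\section{Fields closed at level $d$}
\label{sect.closed}

\begin{defn} \label{def.closed}
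A field $K \supset k$ is \emph{closed at level $d$} if it contains every element of
$\Kbar$ that is algebraic over some field $k \subset E \subset K$ with
$\trdeg_k(E) \leqslant d$.
\end{defn}

This is a convenient form of \cite[Definition 6.1]{reichstein};
cf.~\cite[Remark 2.1]{rs}.

\begin{lem} \label{lem.closure}
Every field $F \supset k$ has an algebraic extension $K$, closed at level $d$, all
of whose finite subextensions $L/F$ have level $\leqslant d$.
\end{lem}

\begin{proof}
Given $a_1, \ldots, a_m \in \overline{F}$, put $F_i = F(a_1, \ldots, a_i)$. Call the
sequence admissible if each $a_i$ is algebraic over a field
$k \subset E_i \subset F_{i-1}$ with $\trdeg_k(E_i) \leqslant d$. In that case the
minimal polynomial of $a_i$ over $F_{i-1}$ divides the one over $E_i$, so its
coefficients are algebraic over $E_i$. They generate a field of transcendence
degree $\leqslant d$ over $k$. Hence $F_i/F_{i-1}$ has essential dimension
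$\leqslant d$, and every subextension of $F_m/F$ has level $\leqslant d$.

A concatenation of admissible sequences is admissible, so the fields $F_m$ form a
directed family. Let $K$ be their union. Suppose $a$ is algebraic over a field
$k \subset E \subset K$ with $\trdeg_k(E) \leqslant d$. We may take $E$ finitely
generated over $k$, and so contained in some $F_m$. Then $a_1, \ldots, a_m, a$ is
admissible, and $a \in K$.
\end{proof}

\begin{lem} \label{lem.small}
(a) A field $K$ closed at level $d \geqslant 1$ is solvably closed.

\smallskip
(b) If $K$ is closed at level $5$, then every polynomial of degree $\leqslant 8$
splits over $K$.
\end{lem}

\begin{proof}
(a) For $a \in K$, the roots of $t^n - a$ and $t^p - t - a$ are algebraic over
$k(a)$ and so lie in $K$. Thus $K$ is perfect and contains all roots of unity.
By Kummer and Artin--Schreier theory it has no cyclic extension of prime degree.

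(b) This is the classical argument of Tschirnhaus. Suppose $L/K$ is a field
extension of degree $n$, where $1 < n \leqslant 8$. By (a), $n \geqslant 5$. Write
$L = K \oplus M$ as a vector space. The characteristic polynomial of $a \in M$ is
$t^n + c_1(a) t^{n-1} + \ldots + c_n(a)$, where $c_i$ is a form of degree $i$ on
$M$. Solving a linear and a quadratic equation, we find $0 \neq a \in M$ with
$c_1(a) = c_2(a) = 0$. Since $c_n(a) \neq 0$ is an $n$th power in $K$, we may
rescale $a$ so that $c_n(a) = 1$. Now $a$ is algebraic over
$k(c_3(a), \ldots, c_{n-1}(a))$, a field of transcendence degree at most
$n - 3 \leqslant 5$. Hence $a \in K \cap M = 0$, a contradiction.
\end{proof}

\section{Simple groups of type other than $E_8$}
\label{sect.simple}

\begin{prop} \label{prop.isotropic}
Over a solvably closed field $K$, every absolutely almost simple group $H$ of type
other than $E_8$ is isotropic.
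\end{prop}

We first check that $H$ has the same small representations as its split form.

\begin{lem} \label{lem.twist}
Let $K$ be solvably closed, let $H$ be a simply connected absolutely almost simple
$K$-group, and let $G$ be its split form. Then $H$ is the inner twist ${}_zG$ by a
cocycle $z \colon \Gamma \to G(\Kbar)$. In particular, every $K$-representation $V$
of $G$ twists to a $K$-representation ${}_zV$ of $H$ of the same dimension.
\end{lem}

\begin{proof}
The group $H$ is the twist of $G$ by a cocycle with values in $\Aut(G)(\Kbar)$. The
induced homomorphism from $\Gamma$ to the symmetry group of the Dynkin diagram is
trivial, since that group is solvable. So the cocycle takes values in the adjoint
group $G_{\rm ad}(\Kbar) = G(\Kbar)/Z$, where $Z$ is the center of $G(\Kbar)$. The
obstruction to lifting it to $G(\Kbar)$ lies in $H^2(\Gamma, Z)$. Here $Z$ is a
product of groups $\mu_n(\Kbar)$ with $n$ invertible in $K$. As $K$ contains all
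roots of unity and $K^* = K^{*n}$, the Merkurjev--Suslin theorem gives
$H^2(K, \mu_n) \simeq H^2(K, \mu_n^{\otimes 2}) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.isotropic}]
We use induction on $\dim(H)$. Isotropy is unaffected by central isogenies, so we
may assume that $H = {}_zG$ as in Lemma~\ref{lem.twist}.

\smallskip
{\bf Classical types.} In types $A$ and $C$ the group $H$ is split, because
$H^1(K, \SL_n) = H^1(K, \Sp_{2n}) = 1$. In types $B$ and $D$, twisting the vector
representation gives a central isogeny $H \to \SO(\varphi)$, where $\varphi$ is a
non-degenerate quadratic form over $K$. Since $\varphi$ has a non-trivial zero, $H$
is isotropic.

\smallskip
{\bf Exceptional types.} Let $r$ be the rank of $G$. In every characteristic $G$
has a non-trivial representation $V$ (a Weyl module) of the dimension shown below.
\[
\begin{array}{c|cccc}
 & G_2 & F_4 & E_6 & E_7 \\ \hline
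\dim(G) & 14 & 52 & 78 & 133 \\
\dim(V) & 7 & 26 & 27 & 56 \\
3r & 6 & 12 & 18 & 21
\end{array}
\]
Take any vector of ${}_zV$ which is not fixed by $H$, and let $S$ be the identity
component of its reduced stabilizer. Since $K$ is perfect, $S$ is a smooth
connected $K$-subgroup of $H$, and so is its unipotent radical. The table shows
that
\begin{equation} \label{e.count}
3r < \dim(H) - \dim(V) \leqslant \dim(S) < \dim(H).
\end{equation}
If the unipotent radical of $S$ is non-trivial, then $H$ is isotropic by the
Borel--Tits criterion.

Otherwise $S_{\Kbar}$ is reductive, of rank $\leqslant r$. If all of its simple
factors were of type $A_1$, its dimension would be at most $3r$, contrary
to~\eqref{e.count}. So it has a simple factor of rank $\geqslant 2$. As
$r \leqslant 7$, there are at most three such factors, and none is of type $E_8$.
The group $\Gamma$ permutes them trivially, because $\Sym_3$ is solvable. Each of
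them is therefore defined over $K$, and is isotropic by induction. Hence $H$ is
isotropic.
\end{proof}

\section{The Weyl group of $E_8$}
\label{sect.e8}

Let $\Lambda \subset \bbR^8$ be the root lattice of type $E_8$. The roots are the
vectors $\pm e_i \pm e_j$ ($i \neq j$) and the vectors
$\frac{1}{2}(\pm 1, \ldots, \pm 1)$ with an even number of minus signs. The Weyl
group $W$ is the full automorphism group of the root system.

\begin{prop} \label{prop.e8}
Let $K \supset k$ be closed at level $5$. Then

\smallskip
(a) every homomorphism $\rho \colon \Gamma \to W$ is trivial, and

\smallskip
(b) every simple $K$-group of type $E_8$ is split.
\end{prop}

Two lemmas are needed. The first provides a $W$-stable fivefold in every
characteristic. Let $R$ be the ring of polynomials with integer coefficients in
the coordinates relative to a basis of $\Lambda$. As $\Lambda$ is even and
unimodular, $q(x) = (x, x)/2$ lies in $R$, and over every field it is a
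non-degenerate quadratic form, hence an irreducible polynomial.

\begin{lem} \label{lem.octic}
There is a form $f \in R$ of degree $8$ which is $W$-invariant modulo $q$ and is not
divisible by $q$ over any field.
\end{lem}

\begin{proof}
Since $q$ is primitive, Gauss's lemma shows that the degree $8$ part $M$ of $R/(q)$
is a free abelian group of finite rank. Consider the $W$-invariant form
$g(x) = \sum_{\alpha} (\alpha, x)^8$, the sum being over all roots. At the complex
point $x = e_1 + \sqrt{-1}\, e_2$ we have $q(x) = 0$. On the other hand $g(x) > 0$,
because the numbers $(\alpha, x)$ are real multiples of $8$th roots of unity and are
not all zero. So the class of $g$ in $M$ is non-zero. Write it as $m \overline{f}$,
where $m \geqslant 1$ and $\overline{f}$ belongs to a basis of $M$. Then
$\overline{f}$ is $W$-invariant and stays non-zero after tensoring with any field.
Take for $f$ any form representing $\overline{f}$.
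\end{proof}

The second lemma turns points of fivefolds into fixed vectors. Let $V$ be a
finite-dimensional $k$-vector space, $\rho \colon \Gamma \to \GL(V)$ a homomorphism,
and $V^{\Gamma}$ the subspace of fixed vectors. For $x \in V \otimes_k \Kbar$ write
$\sigma(x) = (1 \otimes \sigma)(x)$, and extend $\rho(\sigma)$ linearly over $\Kbar$.
By Galois descent,
\[ {}_{\rho}V = \{ x \in V \otimes_k \Kbar \; | \;
   \sigma(x) = \rho(\sigma)^{-1} x \text{ for all } \sigma \in \Gamma \} \]
is a $K$-form of $V \otimes_k \Kbar$. It contains $V^{\Gamma} \otimes_k K$.

\begin{lem} \label{lem.fixed}
Let $K$ be closed at level $5$ and let $0 \neq x \in {}_{\rho}V$. If $[x]$ lies on a
closed $k$-subvariety of $\bbP(V)$ of dimension $\leqslant 5$, then
$x \in V^{\Gamma} \otimes_k K$.
\end{lem}

\begin{proof}
Choose a basis of $V$ and write $x = cy$, where $c$ is a non-zero coordinate of $x$.
The coordinates of $y$ generate a field $E \subset \Kbar$ of transcendence degree
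$\leqslant 5$ over $k$. Each $\sigma \in \Gamma$ sends the coordinates of $x$ to
$k$-linear combinations of these coordinates, so $E$ is $\Gamma$-stable.
Consequently $E$ is algebraic over $E^{\Gamma} = E \cap K$, and
Definition~\ref{def.closed} gives $E \subset K$.

Thus $y \in V \otimes_k K$, and the condition $x \in {}_{\rho}V$ reads
$\rho(\sigma) y = \frac{c}{\sigma(c)} \, y$. So $\rho(\Gamma)$ preserves the line
spanned by $y$. The resulting character of $\Gamma$ is trivial by
Lemma~\ref{lem.small}(a). Hence $y \in V^{\Gamma} \otimes_k K$ and $c \in K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.e8}]
(a) Let $\Gamma$ act on $V = \Lambda \otimes_{\bbZ} k$ through $\rho$. By
Lemma~\ref{lem.octic}, the subvariety $q = f = 0$ of $\bbP(V) = \bbP^7$ has
dimension $5$.

For $x \in {}_{\rho}V$ we have $\sigma(q(x)) = q(\rho(\sigma)^{-1}x) = q(x)$. So $q$
is a non-degenerate quadratic form over $K$ on ${}_{\rho}V$. It is hyperbolic, since
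$K$ is solvably closed. Write ${}_{\rho}V = U_1 \oplus U_2$, where $U_1$ and $U_2$
are $4$-dimensional subspaces on which $q$ vanishes. As $f$ is invariant modulo $q$,
the same computation shows that $f$ takes values in the infinite field $K$ on $U_i$,
and so restricts to a form with coefficients in $K$. Restricting it further to a
plane and using Lemma~\ref{lem.small}(b), we find $0 \neq x_i \in U_i$ with
$f(x_i) = 0$. By Lemma~\ref{lem.fixed}, both $x_1$ and $x_2$ lie in
$V^{\Gamma} \otimes_k K$. Therefore
\[ \dim(V^{\Gamma}) \geqslant 2. \]

Now $\bbP(V/V^{\Gamma})$ itself has dimension $\leqslant 5$. So
Lemma~\ref{lem.fixed} applies to every non-zero vector of
${}_{\rho}(V/V^{\Gamma})$, and $\Gamma$ acts trivially on $V/V^{\Gamma}$. The
automorphisms of $V$ that are trivial on $V^{\Gamma}$ and on $V/V^{\Gamma}$ form an
abelian group. Since $K$ is solvably closed, $\Gamma$ acts trivially on $V$.

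It remains to see that the kernel of $W \to \GL(V)$ is abelian. It is trivial if
$\Char(k) = 0$. Suppose $\Char(k) = p > 0$, let $w$ be in the kernel and let
$\alpha$ be a root. The vector $w\alpha - \alpha \in p\Lambda$ is either zero or of
length at least $p\sqrt{2} \geqslant |w\alpha| + |\alpha|$. Hence
$w\alpha = \pm\alpha$. So $w^2 = 1$ for every $w$ in the kernel, which is therefore
abelian.

\smallskip
(b) Choose a maximal $K$-torus. The group $\Gamma$ acts on its character lattice
$\Lambda$ through $W$. By (a) this action is trivial, so the torus is split.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.proof}

\begin{prop} \label{prop.vanishing}
Let $G$ be a smooth connected group over an algebraically closed field $k$, and let
$K$ be a field containing $k$. Assume that either

\smallskip
(a) $K$ is closed at level $5$, or

\smallskip
(b) $K$ is solvably closed and $G$ has no simple component of type $E_8$.

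\smallskip
\noindent
Then $H^1(K, G) = 1$.
\end{prop}

\begin{proof}
In both cases $K$ is solvably closed. We use induction on $\dim(G)$. By Chevalley's
theorem and the structure theory of affine groups, $G$ has a subnormal series of
smooth connected subgroups in which each quotient is $\bbG_a$, $\bbG_m$, an abelian
variety, or an almost simple group isogenous to a simple component of $G$. For a
normal subgroup $N$ the sequence
\[ H^1(K, N) \to H^1(K, G) \to H^1(K, G/N) \]
is exact, so it is enough to treat these four kinds of group. For $\bbG_a$ and
$\bbG_m$ we have Hilbert's Theorem 90.

\smallskip
{\bf $G$ is an abelian variety.} Multiplication by $n \geqslant 1$ is surjective on
$G(\Kbar)$. Its kernel $C_n$ is a finite abelian group consisting of $k$-points, so
$\Gamma$ acts trivially on it. Hence the $n$-torsion of $H^1(K, G)$ is a quotient of
$\operatorname{Hom}(\Gamma, C_n) = 0$. Since $H^1(K, G)$ is a torsion group, it
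vanishes.

\smallskip
{\bf $G$ is almost simple.} Let $z \colon \Gamma \to G(\Kbar)$ be a cocycle. By
Proposition~\ref{prop.isotropic} or~\ref{prop.e8}(b), the twisted group ${}_zG$ has a
proper parabolic $K$-subgroup. Over $\Kbar$ this subgroup is $gPg^{-1}$, where
$g \in G(\Kbar)$ and $P$ is a proper parabolic $k$-subgroup of $G$. Its stability
under the twisted Galois action says that
\[ z_{\sigma} \, \sigma(g) \, P \, \sigma(g)^{-1} z_{\sigma}^{-1} = gPg^{-1}
   \quad \text{for all } \sigma \in \Gamma. \]
As $P(\Kbar)$ is its own normalizer, the equivalent cocycle
$g^{-1} z_{\sigma} \, \sigma(g)$ takes values in $P(\Kbar)$. The group $P$ is smooth,
connected and of smaller dimension than $G$. It has no simple component of type
$E_8$, because $E_8$ is not a proper subdiagram of a connected Dynkin diagram. By
induction $H^1(K, P) = 1$, so the class of $z$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
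Put $d = 5$ in part (a) and $d = 1$ in part (b). Let $X$ be a $G$-torsor over a field
$F \supset k$, and choose $K/F$ as in Lemma~\ref{lem.closure}. The field $K$
contains an algebraic closure $\kbar$ of $k$, and is also closed at level $d$
relative to $\kbar$. By Lemma~\ref{lem.small}(a) it is solvably closed, and in
particular perfect.

Let $G' = (G_{\kbar})_{\rm red}$. The $\Gamma$-set $X(\Kbar)$ is a principal
homogeneous space under the $\Gamma$-group $G(\Kbar) = G'(\Kbar)$. By
Proposition~\ref{prop.vanishing}, $H^1(K, G') = 1$, so $X(\Kbar)$ has a
$\Gamma$-fixed point. Since $K$ is perfect, this is a $K$-point of $X$. Since $X$ is
of finite type over $F$, it is defined over a finite subextension $L/F$ of $K/F$.
By the choice of $K$, the level of $L/F$ is at most $d$. Thus
$\rd_k(G) \leqslant d$.
\end{proof}

\begin{remark}
Reichstein conjectures that $\rd_k(G) \leqslant 1$ for every connected group
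\cite[Conjecture 1.4]{reichstein}. The argument above does not decide this. The
count~\eqref{e.count} fails for $E_8$, whose smallest non-trivial representation
has the same dimension as the group.
\end{remark}

\end{document}
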